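# Which minors of a Dickson matrix determine its rank?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csajbók proved that the nullity of a linearized polynomial over $\mathbb F_{q^n}$ can be read off from one chain of minors of its Dickson matrix. We characterize all chains with this property in terms of Moore exponent sets, and show that the number of minors is optimal for large $n$. We then classify the Moore exponent sets of size or co-size $k\le cn$ for all $q\ge 32^{nk}$, where $c>0$ is an absolute constant: they are exactly the arithmetic progressions with unit difference. Earlier classifications required $n\le 9$, or exponents lying in an interval of length less than $n/4$.

## 1. Known and new results

Put $L=\mathbb F_{q^n}$ and $\mathbb Z_n=\mathbb Z/n\mathbb Z$. The Dickson matrix of $f=\sum_{i\in\mathbb Z_n}a_ix^{q^i}$, with $a_i\in L$, is $D(f)=(a_{j-i}^{q^i})_{i,j}$. For $J,K\subseteq\mathbb Z_n$ of equal size, let $M_{J,K}(f)$ be the minor obtained by deleting the rows $J$ and the columns $K$.

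Csajbók [5] proved that $\dim\ker f=\mu$ if and only if $M_{J_m,K_m}(f)$ vanishes for $m<\mu$ and does not vanish for $m=\mu$, where $J_m,K_m$ are cyclic intervals of length $m$. He also allowed $q$ to be replaced by $q^s$ with $\gcd(s,n)=1$. Related rank criteria appear in [8, §5] and [12].

Let $I\subseteq\mathbb Z_n$ have size $k$, and let $U\subseteq L$ be an $\mathbb F_q$-subspace with basis $u_1,\dots,u_k$. Put $\Delta_I(U)=\det(u_j^{q^i})_{i\in I,\,j\le k}$, which is defined up to a nonzero scalar. Following [2], $I$ is a *Moore (exponent) set* if $\Delta_I(U)\ne0$ for every such $U$. Equivalently, no nonzero combination of the $x^{q^i}$, $i\in I$, has nullity at least $k$. These sets correspond to the MRD codes with maximum left and right idealisers [6].

A *progression* will mean a set $\{t,t+d,\dots,t+(k-1)d\}\subseteq\mathbb Z_n$ with $\gcd(d,n)=1$. Progressions are Moore sets [10]. The best converse results I know are the following.

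* Csajbók, Marino, Polverino and Zhou [6] classified the Moore sets for $n\le9$. They found sporadic examples for $n=7,8$.
* Bartoli and Zhou [2] showed that, for $q>5$, a set $\{0<i_1<\dots<i_{k-1}\}$ that is not an arithmetic progression is not a Moore set once $n>\frac{13}{3}i_{k-1}+O(1)$. For $k=3$ their bound is $n>4i_2+2$, for every $q$. See [3] for non-monomial codes and [8] for the set $\{0,2,\dots,k\}$.

The bounds of [2] depend on the *diameter* of $I$. Even allowing translation, they apply to a proportion at most $k4^{1-k}$ of the $k$-subsets. Our bound depends only on the *size* of $I$.

**Theorem A.** There is an absolute constant $c>0$ with the following property. Let $I\subseteq\mathbb Z_n$ and $k=\min(|I|,n-|I|)$. If $k\le cn$ and $q\ge32^{nk}$, then $I$ is a Moore set if and only if it is a progression.

This leads to the following sharp form of Csajbók's theorem.

**Theorem B.** Let $1\le\mu\le n$.

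1. Let $J_m,K_m$ be $m$-subsets of $\mathbb Z_n$ for $0\le m\le\mu$. The equivalence
$$\dim\ker f=\nu\iff M_{J_m,K_m}(f)=0\text{ for all }m<\nu,\text{ and }M_{J_\nu,K_\nu}(f)\neq0$$
holds for all $f$ and all $\nu\le\mu$ if and only if all the $J_m,K_m$ are Moore sets. In particular, progressions with unrelated differences may be used.
2. Let $n\ge\mu^3$. A family of minors whose common zero set is $\{f:\dim\ker f\ge\mu\}$ has at least $\mu$ members. The families with exactly $\mu$ members are precisely the families $\{M_{J_m,K_m}:0\le m<\mu\}$ in which $J_m,K_m$ are Moore sets of size $m$.
3. If $\mu\le cn$ and $q\ge32^{n\mu}$, then "Moore sets" can be replaced by "progressions" in 1 and 2.

Parts 1 and 2 hold for every $q$ and are elementary. Part 3 follows from Theorem A, which is the main work. The constant $c$ is effective but is not computed here. Theorem A does not cover sizes near $n/2$, or small $q$, where even $k=3$ is open [1, Problem 7.1].

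**Method.** As in [6] for $n=7$, we view a Frobenius orbit as a point–hyperplane configuration. We find an irreducible component of the variety of such configurations that is invariant under the cyclic shift, and apply a Lang–Weil estimate. Section 3 adapts the sequential construction of orthogonal representations due to Lovász, Saks and Schrijver [11], and uses stresses as in rigidity theory. We also use Kneser's theorem, the Plünnecke–Ruzsa inequalities, Ruzsa's covering lemma and the Balog–Szemerédi–Gowers theorem, all found in [13].

## 2. Proof of Theorem B(1),(2), and first reductions

For $u\in L$ put $\underline u=(u^{q^i})_i$. Then $D(f)\underline u=\underline{f(u)}$, and the vectors $\underline u$ coming from an $\mathbb F_q$-basis of $L$ form a basis of $L^n$. Also $D(f)^T=D(\hat f)$, where $\hat f$ is the adjoint of $f$ for the trace form. So the right and left kernels of $D(f)$ are spanned by the $\underline u$ with $u\in\ker f$ and $u\in\ker\hat f$, respectively.

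In a matrix of rank $r$, an $r\times r$ submatrix is nonsingular exactly when the corresponding full rows and full columns are independent. The columns outside $K$ are independent exactly when no nonzero kernel vector vanishes on $K$. Hence, if $\dim\ker f=|J|=|K|$, then
$$M_{J,K}(f)\neq0\iff\Delta_J(\ker\hat f)\,\Delta_K(\ker f)\ne0.\tag{1}$$
Every pair of subspaces of equal dimension occurs as $(\ker\hat f,\ker f)$. Minors with $|J|<\dim\ker f$ vanish. This proves part 1, and also shows that the families listed in part 2 have the stated zero set.

Conversely, let $\mathcal F$ be a family of at most $\mu$ minors with that zero set. Every set $J$ has $\Delta_J(U)\ne0$ for some $U$. So by (1), every member of $\mathcal F$ has $|J|<\mu$. Since $\mu(\mu-1)^2<n$, there is an $s\in\mathbb Z_n$ outside $K-J$ for all members.

Let $U$ be any subspace of dimension $j<\mu$, let $\pi$ be a projection onto $U$, and put $f(x)=(x-\pi(x))^{q^s}$. Then $\ker f=U$, and $D(f)$ differs from the permutation matrix $D(x^{q^s})$ by a matrix of rank $j$. For a member with $|J|=m>j$, deleting $J$ and $K$ removes $2m$ ones from the permutation matrix. The corresponding submatrix of $D(f)$ therefore has rank at most $n-2m+j<n-m$.

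Thus all members with $|J|\ne j$ vanish at $f$. So each size $j<\mu$ occurs in $\mathcal F$, necessarily exactly once, and its minor is nonzero at $f$. As $U$ was arbitrary, (1) shows that its set $K$ is a Moore set. Transposing gives the same for $J$. ∎

The vectors $\underline u$ for $u\in U$, and those for $u$ in the trace-orthogonal complement of $U$, span orthogonal complements in $L^n$. Hence $I$ is a Moore set if and only if its complement is. It suffices to prove Theorem A for $k=|I|\le n/2$.

**Lemma 1.** Let $I$ be a Moore set of size $1\le k\le n/2$, and let $d\mid n$.

(a) $I$ meets at least $\min(k,d)$ classes modulo $d$.

(b) Each class contains at most $1+(k-1)/d$ elements of $I$. In particular, $I$ contains no coset of a nonzero subgroup.

(c) $|B+I|\ge\min(n,|B|+k-1)$ for every nonempty $B\subseteq\mathbb Z_n$.

*Proof.* (a) Take a basis of $U$ containing $\min(k,d)$ elements of $\mathbb F_{q^d}$. Their columns in $\Delta_I(U)$ are independent, and their entries depend only on $i \bmod d$.

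(b) Given $r$ exponents in one class, some nonzero combination of their monomials kills an $\mathbb F_{q^d}$-subspace of dimension $r-1$. So $d(r-1)<k$. A full coset of a nonzero subgroup would give $n/2\le n-d<k$.

(c) Suppose $B+I\ne\mathbb Z_n$, and let $d\mathbb Z_n$ be its stabilizer. Then $I$ misses a class modulo $d$, so it meets $k$ classes by (a). Kneser's theorem gives $|B+I|\ge|B|+(k-1)n/d$. ∎

By (a), a Moore set of size at least two that is an arithmetic progression has unit difference. This settles $k\le2$.

**From now on, $I$ is a Moore set that is not a progression, and $3\le k\le cn$ with $c\le1/112$.** We derive a contradiction for $q\ge32^{nk}$.

## 3. Partial configurations

Let $\Gamma$ be the $k$-regular bipartite graph on $V=\{P_i,H_i:i\in\mathbb Z_n\}$ in which $P_i\sim H_j$ if and only if $i-j\in I$. The group $\mathbb Z_n$ acts on $\Gamma$ by translation. Write $N(x)$ for the neighbourhood of $x$.

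In this section and the next we assume the following condition, which is verified in Section 5.

**(H)** If $A+B\subseteq I$ and $|A|,|B|\ge2$, then $|A|+|B|\le k$.

Equivalently, every complete bipartite subgraph of $\Gamma$ with at least two vertices on each side has at most $k$ vertices.

Let $E=\overline{\mathbb F}_q^{\,k}$, with the standard bilinear form. A *configuration* on $W\subseteq V$ is a family $(v_x)_{x\in W}$ in $E$ such that $v_x\cdot v_y=0$ whenever $x\sim y$. For $S\subseteq W$, write $\langle S\rangle$ for the span of the corresponding vectors and $S^\perp$ for its orthogonal complement.

A configuration is *regular at* $x\in V$ if every set of at most $k-1$ vertices of $N(x)\cap W$ carries independent vectors. Let $R(W)$ be the variety of configurations on $W$ that are regular at every $x\in V$. Put
$$\delta(W)=k|W|-\#\{\text{edges inside }W\}.$$
All maps between the varieties $R(W)$ are restriction maps.

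**Lemma 2.** Let $Z\subseteq W\subsetneq V$. Suppose every vertex of $W\setminus Z$ is joined to $V\setminus W$ by a path avoiding $Z$. Then $R(W)\to R(Z)$ is smooth, and its nonempty geometric fibres are irreducible.

*Proof.* Add the vertices of $W\setminus Z$ to $Z$ in order of decreasing distance from $V\setminus W$ in $\Gamma-Z$. Each new vertex has at most $k-1$ neighbours already present, and their vectors are independent. So each step passes to an open subset of a vector bundle. ∎

By Lemma 1(c), $\Gamma$ is connected. Taking $Z=\emptyset$ shows that $R(W)$ is irreducible or empty for $W\ne V$.

For sets $S,T$ on opposite sides of $\Gamma$, let $\omega(S,T)$ be the maximum of $|S'|+|T'|$ over completely joined subsets $S'\subseteq S$ and $T'\subseteq T$, either of which may be empty. By König's theorem, $\omega(S,T)=|S|+|T|-\nu$, where $\nu$ is the largest size of a matching between $S$ and $T$ consisting of non-adjacent pairs.

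**Lemma 3.** Let $S,T\subseteq W\subsetneq V$ lie on opposite sides, each inside the neighbourhood of a vertex. Suppose that $|S|\le k-2$, $|T|\le k-1$, $\omega(S,T)\le k$ and $R(W)\ne\emptyset$. Then at a general point of $R(W)$, the pairing between $S^\perp$ and $T^\perp$ has rank at least $k-\omega(S,T)$.

*Proof.* Put $Z=S\cup T$. We first show that $\Gamma-Z$ is connected. It has no isolated vertex, so each component meets both sides. If there were two components, Lemma 1(c) would give $|N(A)|\ge|A|+k-1$ and $|N(B)|\ge|B|+k-1$ for the two sides $A,B$ of one of them. Adding these gives $|Z|\ge2k-2$, which is false.

By Lemma 2, $R(W)\to R(Z)$ is therefore dominant. The rank in question is
$$k-|S|-|T|+\operatorname{rank}(v_x\cdot v_y)_{x\in S,\,y\in T}.$$
Take a maximum matching of non-adjacent pairs. Assign standard basis vectors to $Z$, equal on matched pairs and otherwise distinct. This uses $\omega(S,T)\le k$ basis vectors and gives a point of $R(Z)$ whose Gram matrix has rank $\nu$. Semicontinuity of rank finishes the proof. ∎

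**Lemma 4.** $R(W)\neq\emptyset$ for every $W\ne V$. Hence the maps in Lemma 2 are dominant.

*Proof.* It suffices to treat $V\setminus\{w\}$. Add its vertices in order of decreasing distance from $w$. Let $W'$ be the current set, $u$ the next vertex, and $T=N(u)\cap W'$. Then $|T|\le k-1$.

We need $v_u\in T^\perp$ outside $\langle S\rangle$ for every $y\in N(u)$ and every $S\subseteq N(y)\cap W'$ with $|S|\le k-2$. If $S'\subseteq S$ and $T'\subseteq T$ are completely joined, so are $S'\cup\{u\}$ and $T'$. Thus (H) gives $|S'|+|T'|\le k-1$, the cases $S'=\emptyset$ and $|T'|\le1$ being trivial.

By Lemma 3, $T^\perp\not\subseteq\langle S\rangle$ at a general point of $R(W')$. So we need only avoid finitely many proper subspaces of $T^\perp$. ∎

Let $v\in R(W)$ and $\{x\}\cup N(x)\subseteq W$. The $k$ vectors on $N(x)$ lie in the hyperplane $v_x^\perp$. They satisfy a relation $\sum_{y\sim x}c_{xy}v_y=0$, unique up to a scalar, with all $c_{xy}\ne0$. For a cycle $C=(x_1,\dots,x_\ell)$ of such vertices, define its *gain* by
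$$g(C)=\prod_i c_{x_ix_{i+1}}/c_{x_ix_{i-1}}.$$
Cycles are allowed to have chords.

**Lemma 5.** Let $X$ be a nonempty connected vertex set with $X\cup N(X)\subseteq W\subseteq V$. The fibres of $R(W)\to R(W\setminus X)$ have dimension at most $\delta(W)-\delta(W\setminus X)+1$. The map is smooth at every point where some cycle in $X$ has gain different from $1$.

*Proof.* Consider the Jacobian of the equations of the edges meeting $X$, with respect to the variables $v_x$ for $x\in X$. A relation among its rows is a family of edge weights $\tau_{xy}$ with $\sum_{y\sim x}\tau_{xy}v_y=0$ for all $x\in X$. Thus $\tau_{xy}=\lambda_xc_{xy}$ for some scalars $\lambda_x$.

By connectedness, if one $\lambda_x$ vanishes then all do. So the relations form a space of dimension at most one, which gives the dimension bound. If a nonzero relation exists, the product defining each gain telescopes to $1$. Otherwise the Jacobian has full row rank and the map is smooth. ∎

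## 4. A shift-invariant component

A *chain* consists of a cycle $C$ of length at most $14$ in $\Gamma$ and an element $s\in\mathbb Z_n$ of order greater than $224$, such that the translates $C_j=C+js$ satisfy the following conditions.

**(C1)** There is exactly one adjacent pair $(b_0,a_1)\in C_0\times C_1$. There is no adjacent pair in $C_0\times C_j$ for $j=2,3,4$.

**(C2)** Let $S$ be $N(b_0)$ with $a_1$ and the two cycle-neighbours of $b_0$ in $C_0$ removed. Let $T$ be $N(a_1)$ with $b_0$ and the two cycle-neighbours of $a_1$ in $C_1$ removed. Then $\omega(S,T)\le k-3$.

By (C1), any five consecutive cycles are pairwise disjoint. So $|S|=|T|=k-3$. Write $a_j,b_j\in C_j$ for the translates of $a_1,b_0$. They lie on opposite sides, so $a_j\ne b_j$.

**Proposition 6.** Suppose (H) holds and a chain exists. Then the variety $\mathcal X$ of all configurations on $V$ has an irreducible component $M$ that meets $R(V)$ and is invariant under translations and under the coordinatewise $q$-th power map.

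*Proof.* Put $X_j=C_{2j}\cup C_{2j+1}$. We use the following observation twice.

**(G)** Among the vectors on $C_1$, only $v_{a_1}$ enters $g(C_0)$, and only through the factor at $b_0$. That factor is the ratio of the two coordinates of $v_{a_1}$ in the plane $v_{b_0}^\perp/\langle S\rangle$, in the basis given by the cycle-neighbours of $b_0$.

*Step 1: $g(C_0)\not\equiv1$ on $R(V\setminus X_1)$, and $g(C_3)\not\equiv1$ on $R(V\setminus X_0)$.*

Let $Z=(V\setminus(C_1\cup X_1))\cup\{a_1\}$. The path $C_1\setminus\{a_1\}$ is adjacent to $X_1$, so $R(V\setminus X_1)\to R(Z)$ is dominant. The gain $g(C_0)$ is a function on $R(Z)$.

Put $T_*=N(a_1)\setminus(C_1\cup\{b_0\})\subseteq T$. By (C2) and Lemma 3, a general point of $R(Z)$ satisfies
$$T_*^\perp+\langle S\rangle=E.\tag{2}$$
With the other vectors fixed, $v_{a_1}$ ranges over a dense open subset of $T_*^\perp\cap v_{b_0}^\perp$. By (2), this space maps onto the plane in (G). So $g(C_0)$ is not constant. The second assertion is symmetric.

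*Step 2: a distinguished component.*

Let $\mathcal U_j\subseteq\mathcal X$ be the open set of configurations $v$ such that

* the restriction of $v$ to $V\setminus X_j$ lies in $R(V\setminus X_j)$;
* the restriction of $v$ to $V\setminus X_{j+1}$ is regular at $a_{2j+2}$ and at every vertex of $X_j\setminus\{a_{2j}\}$.

We claim that exactly one component $M_j$ of $\mathcal X$ meets $\mathcal U_j$ and dominates $R(V\setminus X_j)$, and that $M_j$ also dominates $R(V\setminus X_{j+1})$.

We may take $j=0$. Put $a=a_2$, $b=b_1$ and $W=V\setminus(X_0\cup X_1)$. Work over the geometric generic point of $R(W)$. Let $Y$ and $Y'$ be the fibres of $R(V\setminus X_1)$ and $R(V\setminus X_0)$ over this point. They are nonempty and irreducible by Lemmas 2 and 4.

Let $Y^+\supseteq Y$ consist of the extensions of this point to $V\setminus X_1$ that are regular at $a$ and at every vertex of $X_0\setminus\{a_0\}$. This variety is also irreducible. Indeed, add $a_0$ first, and then the vertices of the connected set $X_0\setminus\{a_0\}$ in order of decreasing distance from $b$ within that set. At each step the earlier neighbours carry independent vectors. So $Y^+$ is open in a tower of open subsets of vector bundles.

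Put
$$A=(N(a)\cap W)^\perp,\qquad B=(N(b)\cap W)^\perp.$$
By (C2) and Lemma 3, the pairing between $A$ and $B$ has rank at least $3$. The set $X_0\setminus\{b\}$ is connected and contains $C_0$. By Step 1 and Lemma 5, $R(V\setminus X_1)\to R(W\cup\{b\})$ is dominant. Hence $y\mapsto y_b$ maps $Y$ dominantly to $B$. Likewise $y'\mapsto y'_a$ maps $Y'$ dominantly to $A$.

For $y\in Y^+$, regularity at $a$ shows that $y_b$ defines a nonzero linear form on $A$. We obtain a morphism $\varphi:Y^+\to\mathbb P(A^*)$ whose image has dimension at least two. Bertini's theorem [9, Théorème 6.3] says, in every characteristic, that for such a morphism from an irreducible variety the preimage of a general hyperplane is nonempty and irreducible.

The only edge between $X_0$ and $X_1$ is $ba$. So the fibre of $\mathcal U_0$ over our point is
$$\{(y,y')\in Y^+\times Y':y_b\cdot y'_a=0\}.$$
Its general fibre over $Y'$ is the preimage under $\varphi$ of a general hyperplane. Hence exactly one of its components dominates $Y'$, and that component contains the general fibres. The preimages of general hyperplanes sweep out a dense subset of $Y^+$, so this component also dominates $Y$. This proves the claim.

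*Step 3: all the $M_j$ coincide and meet $R(V)$.*

By (C1), neither $a_4$ nor any vertex of $X_1\setminus\{a_2\}$ has a neighbour in $X_0$. So a general point of $M_0$ is regular at these vertices. Since $M_0$ dominates $R(V\setminus X_1)$, it meets $\mathcal U_1$, and so $M_0=M_1$. By translation, all the $M_j$ equal one component $M$, which dominates every $R(V\setminus X_j)$.

We next show:
$$\text{for any }x,y\in V,\text{ some }X_j\text{ is disjoint from }N(x)\cup N(y).\tag{3}$$
Let $r>112$ be the order of $2s$. By Lemma 1(b), for each $z\in X_0$ at most $1+kr/n$ values of $j \bmod r$ give $z+2js\in N(x)$. As $|X_0|\le28$, at most $56(1+r/112)<r$ values of $j$ are excluded. This proves (3).

By (3), a general point of $M$ is regular at every vertex.

*Step 4: invariance.*

The conditions characterizing $M$ in Step 2 are invariant under the $q$-th power map, so $M$ is too.

Let $M'$ be the translate of $M$ by $1$. It meets $R(V)\subseteq\mathcal U_0$. To prove $M'=M$ it suffices to show that $M'$ dominates $R(V\setminus X_0)$. By Lemmas 2 and 4, it is enough that $M'$ dominates $R(V\setminus C_0)$ or $R(V\setminus C_1)$.

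If $g(C_0)\not\equiv1$ on $M'$, then $M'$ dominates $R(V\setminus C_0)$ by Lemma 5. So suppose $g(C_0)\equiv1$ on $M'$.

By (3), some $X_j+1$ misses $S\cup T_*$, and $M'$ dominates $R(V\setminus(X_j+1))$. So by Lemma 3, (2) holds on a dense open subset of $M'\cap R(V)$. Consider a fibre of this subset over $R(V\setminus C_1)$.

By (G), on this fibre $v_{a_1}$ lies in a fixed subspace of dimension $k-2$ containing $\langle S\rangle$. By (2), it is therefore confined to a subspace of $T_*^\perp$ of dimension $\dim T_*^\perp-2$. Once $v_{a_1}$ is fixed, Lemma 5 applied to $C_1\setminus\{a_1\}$ bounds the dimension of the remaining choices by
$$\delta(V)-\bigl(\delta(V\setminus C_1)+\dim T_*^\perp-1\bigr)+1.$$
So the fibre has dimension at most $\delta(V)-\delta(V\setminus C_1)$.

Krull's theorem gives $\dim M'\ge\delta(V)$. The construction in Lemma 2 gives $\dim R(V\setminus C_1)=\delta(V\setminus C_1)$. Hence $M'$ dominates $R(V\setminus C_1)$. ∎

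**Proposition 7.** Under the hypotheses of Proposition 6, if $q\ge32^{nk}$ then $\Delta_I(U)=0$ for some $k$-dimensional $U\subseteq L$.

*Proof.* Define $\Phi$ on $E^V$ by $\Phi(v)_{x+1}=v_x^{(q)}$, where the power is taken coordinatewise. This is a $q$-semilinear bijection, so it is the standard Frobenius map in a suitable basis. In that basis, $M$ is an absolutely irreducible affine variety defined over $\mathbb F_q$. Let $r\le2nk$ be its dimension. Since $\mathcal X$ is defined by $nk$ quadrics, Bézout's inequality gives $\deg M\le\Lambda:=2^{nk}$.

The Cafure–Matera estimate [4, Theorem 7.1] states that, for $q>2(r+1)\Lambda^2$, such a variety has at least
$$q^r-\Lambda^2q^{r-1/2}-5\Lambda^{13/3}q^{r-1}$$
rational points.

For each of the $2nk$ independence conditions defining $R(V)$, choose a minor of order $k-1$ that is not identically zero on $M$. Their product has degree less than $2nk^2$, so it vanishes at no more than $2nk^2\Lambda q^{r-1}$ rational points of $M$. As $q\ge\Lambda^5$, some $v\in R(V)$ is fixed by $\Phi$.

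Write $v_{P_0}=(u_1,\dots,u_k)$. Then $u_j\in L$ and $v_{P_i}=(u_j^{q^i})_j$. An $\mathbb F_q$-linear relation among the $u_j$ would give a nonzero vector orthogonal to all the $v_{P_i}$. By regularity, every $v_{H_i}$ would be proportional to that vector. This contradicts regularity at $P_0$, since $k\ge3$.

So $U=\langle u_1,\dots,u_k\rangle_{\mathbb F_q}$ has dimension $k$. Finally, $v_{H_0}\ne0$ is orthogonal to $v_{P_i}$ for all $i\in I$, so $\Delta_I(U)=0$. ∎

## 5. Existence of chains

It remains to verify (H) and to construct a chain. We distinguish two cases according to the size of $I-I$. We write $rA$ for an $r$-fold sumset and $r\cdot A$ for a dilate.

### Large difference set

The reduction to Sidon sets in the next lemma is in the spirit of Hamidoune's isoperimetric method.

**Lemma 8.** If $A+B\subseteq I$ with $|A|,|B|\ge2$ and $|A|+|B|\ge k$, then $|I-I|\le6k$.

*Proof.* Choose such a pair with $|B|$ minimal, so that $|B|\le|A|$. Suppose $|B|\ge4$.

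The Dyson transform $(A\cup(B+t),\,B\cap(A-t))$ has the same total size, and its sumset lies in $A+B$. By minimality, $|(B+t)\cap A|\ge2$ implies $B+t\subseteq A$. Put $A_1=\{t:B+t\subseteq A\}$. If $A_1$ were empty, we would have $|A+B|=|A||B|>k$. So $A_1\ne\emptyset$.

If $|B\cap(B+d)|\ge2$ for some $d\ne0$, then $A_1+d=A_1$, and $I$ contains a coset of a nonzero subgroup. This is excluded by Lemma 1(b). Hence $|2B|=|B|(|B|+1)/2$.

For distinct $b,b'\in B$ we have $|(A+b)\cap(A+b')|=|A_1|$. So $2|A|-|A_1|\le k\le|A|+|B|$, which gives $k\le|A_1|+2|B|$. The set $A_1+2B\subseteq I$ has trivial stabilizer, so Kneser's theorem gives $|A_1|+|2B|-1\le k$. Thus $|B|(|B|+1)/2\le2|B|+1$, which is false for $|B|\ge4$.

So $|B|\le3$. For $d=b-b'$ we then have $|I\cap(I+d)|\ge|A|\ge k-3$. Hence $I$ is a disjoint union of at most three arithmetic progressions of difference $d$, and $|I-I|\le6k$. ∎

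**Lemma 9.** There is an absolute constant $\kappa\ge6$ such that, if $|I-I|>\kappa k$, then (H) holds and a chain exists.

*Proof.* By Lemma 8, complete bipartite subgraphs with at least two vertices on each side have at most $k-1$ vertices. This gives (H). It also makes (C2) automatic, since $a_1$ and $b_0$ can be added to any completely joined pair $S'\subseteq S$, $T'\subseteq T$.

For $\iota\in I$ and distinct $\alpha,\beta,\gamma\in I$, put
$$C=(H_0,P_\alpha,H_{\alpha-\beta},P_{\alpha-\beta+\gamma},H_{\gamma-\beta},P_\gamma),\qquad s=\iota-(\alpha-\beta+\gamma).$$
The nine differences $\theta=i-i'$ with $P_i,H_{i'}\in C$ are $\alpha,\beta,\gamma$, twice each, and $\alpha-\beta+\gamma$, $\alpha+\beta-\gamma$, $-\alpha+\beta+\gamma$, once each. Adjacent pairs in $C_0\times C_j$ correspond to relations $\theta\pm js\in I$. One such relation is $(\alpha-\beta+\gamma)+s=\iota$.

Consider all the other linear forms $\theta+js$ with $1\le|j|\le4$, together with the form $s$. Each has the shape
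$$j\iota+\ell(\alpha,\beta,\gamma),\qquad 1\le|j|\le4,$$
where $\ell$ is a nonzero integer form with coefficients of absolute value at most $5$. Let $Z$ be the union of $I$ and the set of elements of order at most $224$. If all these forms take values outside $Z$, we have a chain.

Suppose this never happens. We show that $|I-I|=O(k)$, with all implied constants absolute. We may assume that $k$ is large, so that $|Z|\le2k$.

One of the forms lands in $Z$ for $\gg k^4$ quadruples. Fixing two variables gives $\gg k^2$ pairs $(x,y)\in I^2$ with $jx+\lambda y$ in a translate of $Z$, where $1\le|\lambda|\le5$. By Cauchy–Schwarz, the equation $j(x-x')=\lambda(y'-y)$ has $\gg k^3$ solutions in $I$.

Multiplication by a nonzero integer $t$ is at most $|t|$-to-one on $\mathbb Z_n$. A second application of Cauchy–Schwarz therefore shows that $j\cdot I$ has additive energy $\gg k^3$. The Balog–Szemerédi–Gowers theorem, pulled back to $I$, gives $F\subseteq I$ with $|F|\gg k$ and $|F-F|\ll k$. By Plünnecke–Ruzsa, $Q=15(F-F)$ and each fixed iterated sumset of $Q$ have size $O(k)$.

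Now fix any $\iota\in I$ and let $\alpha,\beta,\gamma$ range over distinct elements of $F$. Some form lands in $Z$ for $\gg k^3$ triples; assign $\iota$ to that form. The values of $\ell$ on $F^3$ lie in a translate $t_\ell+Q$, and each is taken at most $5k^2$ times. So
$$|(j\iota+t_\ell+Q)\cap Z|\gg k.$$
Among the $\iota$ assigned to one form, a maximal family with pairwise disjoint sets $j\iota+Q$ therefore has $O(1)$ members. Every $\iota$ assigned to that form satisfies $j(\iota-\iota')\in2Q$ for some member $\iota'$.

It follows that $12\cdot I$ is covered by $O(1)$ translates of $24Q$. Hence $|I-I|\le12\,|12\cdot I-12\cdot I|=O(k)$. ∎

### Small difference set

**Lemma 10.** If $c$ is small enough in terms of $\kappa$, and $|I-I|\le\kappa k$, then (H) holds and a chain exists.

*Proof.* *A height function.* We follow the rectification argument of Green and Ruzsa [7]. Put $\Sigma=I-I$. Plünnecke–Ruzsa and Ruzsa's covering lemma cover $2\Sigma$ by at most $\kappa^5$ translates of $\Sigma$. So $|r\Sigma|\le r^{\kappa^5}|\Sigma|$ for all $r\ge1$.

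For a character $\chi$ of $\mathbb Z_n$, let $\lambda(\chi)\in\mathbb R$ be its mean on $\Sigma$. Then
$$\sum_\chi\lambda(\chi)^2=n/|\Sigma|,\qquad\sum_\chi\lambda(\chi)^{2r}\ge n/|r\Sigma|.$$
If $|r\Sigma|\le n/2$, some $\chi\ne1$ therefore has $|\lambda(\chi)|^{2r-2}\ge\frac12r^{-\kappa^5}$. Choosing $r$ large and then $c$ small, we obtain $|\lambda(\chi)|\ge1-\varepsilon$ for any prescribed $\varepsilon>0$.

Each $x\in\Sigma$ satisfies $|\Sigma\cap(\Sigma+x)|\ge k$. Hence
$$k\,|\chi(x)-1|\le2\sum_{y\in\Sigma}|\chi(y)-\operatorname{sgn}\lambda(\chi)|\le2\kappa k\sqrt{2\varepsilon}.$$
Write $\chi=e^{2\pi i h}$ with $-\frac12<h\le\frac12$. For $\varepsilon$ small we have $|h|<10^{-4}$ on $\Sigma$. Translate $I$ so that $0\in I$. The *height* $h$ is then additive on all the sums used below. The set $\chi(I)$ is not the whole image of $\chi$, so $h$ is injective on $I$ by Lemma 1(a).

Call a subset of $I$ *equally spaced* if its consecutive differences, in height order, are equal in $\mathbb Z_n$. We claim:

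$(*)$ If $A+B\subseteq I'\subseteq I$ with $|A|,|B|\ge2$ and $|A|+|B|>|I'|$, then $I'$ is equally spaced.

Translate $A$ and $B$ oppositely so that $0\in B$. List them by height as $x_1,x_2,\dots$ and $y_1,y_2,\dots$. Every maximal monotone lattice path through the array $(x_i+y_j)$ lists $|A|+|B|-1$ distinct elements of $I'$, hence all of $I'$, in order. So $x_{i+1}+y_j=x_i+y_{j+1}$ for all $i,j$, which proves $(*)$.

Since $I$ is not equally spaced, (H) follows.

*Choice of four elements.* We may reverse the order by conjugating $\chi$. In either orientation, translate $I$ so that its lowest element is $0$, and let $\eta$ be its largest height. We find $\alpha,\alpha',\gamma,\gamma'\in I\setminus\{0\}$, with $h(\alpha)<h(\alpha')$ and $h(\gamma)<h(\gamma')$, such that:

(i) the sum of an element of $\{\alpha,\alpha'\}$ and an element of $\{\gamma,\gamma'\}$ has height at least $\eta$ and is not in $I$;

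(ii) there is a bijection $x\mapsto y$ from $I\setminus\{0,\alpha,\alpha'\}$ to $I\setminus\{0,\gamma,\gamma'\}$ with $x+y\notin I$.

If $k=3$, orient $I=\{0,\alpha,\alpha'\}$ so that $2h(\alpha)\ge\eta$, and put $\gamma=\alpha$ and $\gamma'=\alpha'$. Then (i) holds because $2\alpha\ne\alpha'$, and (ii) is vacuous.

Let $k\ge4$, and let $I'$ be $I$ without its highest element. Choose the orientation so that the top gap is less than $\eta/2$ and $I'$ is not equally spaced. This is possible. If an end gap is at least $\eta/2$, make it the bottom gap; all other gaps are then smaller than $\eta/2$. Otherwise, note that the two sets obtained by removing an end of $I$ cannot both be equally spaced.

Put
$$D_1=\{x\in I:h(x)>\eta/2\},\qquad D_2=\{x\in I:h(x)\ge\eta/2\}.$$
Each has at least two elements. Let $G$ be the matrix indexed by $I\setminus\{0\}$ whose $(x,y)$ entry is $0$ if $x+y\in I$, and an independent indeterminate otherwise. A zero block $A\times B$ gives $(A\cup\{0\})+(B\cup\{0\})\subseteq I$. So $G$ is invertible, by (H) and König's theorem.

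Let $G'$ be $G$ with the rows $D_1$ and the columns $D_2$ deleted. For a zero block $A\times B$ of $G'$, the sumset above lies in $I'$. So $(*)$ gives $|A|+|B|\le k-3$, and this also holds if $A$ or $B$ is empty. König's theorem gives
$$\operatorname{rank}G'\ge k+1-|D_1|-|D_2|.$$
Complementary blocks of a matrix and its inverse have equal nullity. So the block of $G^{-1}$ with rows $D_2$ and columns $D_1$ has rank
$$\operatorname{rank}G'+|D_1|+|D_2|-(k-1)\ge2.$$
Choose a nonsingular $2\times2$ submatrix of this block, with rows $\gamma,\gamma'$ and columns $\alpha,\alpha'$. By Jacobi's identity the complementary minor of $G$ is nonzero, which gives (ii). The sums in (i) have height greater than $\eta$, so (i) holds as well.

*The chain.* Put $s=\alpha+\alpha'+\gamma+\gamma'$. Since $0<h(s)<4\cdot10^{-4}$, the order of $s$ exceeds $224$.

A word with partial sums $t_1,t_2,t_3,s$ and letters in $I\setminus\{0\}$ gives a path
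$$H_0,P_{t_1},H_{t_1},P_{t_2},H_{t_2},P_{t_3},H_{t_3},P_s.$$
Take the words $(\alpha,\gamma,\alpha',\gamma')$ and $(\alpha',\gamma',\alpha,\gamma)$. Their six intermediate partial sums are distinct, by comparison of heights and because $\alpha+\gamma\notin I$. So the two paths form a cycle $C$ of length $14$.

Let $1\le j\le4$ and $P_x,H_y\in C$. The element $x-y-js$ has negative height unless $j=1$, $x=s$ and $y=0$. That case gives the edge from $b_0=P_s$ to $a_1=H_s$.

The element $x+js-y$ is the sum of a nonempty initial segment of one of the words, a nonempty final segment of one of the words, and $(j-1)s$. By (i) it is not in $I$. This proves (C1).

Finally,
$$S=\{H_{s-y}:y\in I\setminus\{0,\gamma,\gamma'\}\},\qquad T=\{P_{s+x}:x\in I\setminus\{0,\alpha,\alpha'\}\}.$$
So (ii) is a perfect matching of non-adjacent pairs between $S$ and $T$, which proves (C2). ∎

**Proof of Theorem A.** Fix $\kappa$ as in Lemma 9, and then $c\le1/112$ as in Lemma 10. Suppose that $I$ is a Moore set of size $3\le k\le cn$ and is not a progression. By Lemmas 9 and 10, (H) holds and a chain exists. For $q\ge32^{nk}$, Proposition 7 gives a subspace $U$ with $\Delta_I(U)=0$, a contradiction. Together with the reductions in Section 2, this proves Theorem A, and hence Theorem B(3). ∎
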